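\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Tan}{Tan}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
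\newtheorem{assumption}[theorem]{Assumption}

\title{Hamilton--Jacobi equations for Wasserstein controlled gradient flows: rough data and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conforti, Kraaij, Tamanini and Tonon proved that the value function of a controlled Wasserstein gradient flow yields a viscosity solution of the associated Hamilton--Jacobi equation when the reward $h$ is bounded and $W_p$-continuous for some $p<2$. We show that no continuity is needed. For every bounded Borel $h$ the value function is a viscosity solution, and it is log-Lipschitz for $W_2$. More precisely, if $h$ has modulus $\omega$ and the discount rate is $1/\lambda$, the value function has modulus $\delta\big(C+\int_\delta^1\sqrt{2\omega(s)/\lambda}\dd s/s\big)$. This is optimal, leading constant included, already for the heat flow. Thus $\int_0^1\sqrt{\omega(s)}\dd s/s<\infty$ is the exact condition for Lipschitz regularity. The solution is unique whenever $h$ is continuous along sequences converging in distance and in energy, in particular at the endpoint $p=2$. For arbitrary $h$ we identify the smallest solution.
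\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cE$ be an energy on $\cP_2(\R^d)$ of the form
\begin{equation}\label{eq:energy}
\cE(\mu)=\int U(\mu)\dd x+\int V\dd\mu+\frac12\int W*\mu\dd\mu
\end{equation}
which satisfies McCann's condition. Given $\lambda>0$ and a reward $h$, we study the equation
\begin{equation}\label{eq:HJ}
f-\lambda Hf=h,\qquad Hf=-\langle\grad\cE,\grad f\rangle+\tfrac12\|\grad f\|^2,
\end{equation}
where gradients are taken in the formal Riemannian structure of $W_2$. Its natural candidate solution is the value $\Phi$ of the control problem
\begin{equation}\label{eq:control}
\begin{gathered}
\sup\int_0^\infty e^{-t/\lambda}\Big(\lambda^{-1}h(\mu_t)-\tfrac12\|u_t\|^2_{L^2(\mu_t)}\Big)\dd t,\\
\partial_t\mu_t-\Delta P(\mu_t)+\nabla\cdot\big((u_t-\nabla V-\nabla W*\mu_t)\mu_t\big)=0,
\end{gathered}
\end{equation}
with $P(r)=rU'(r)-U(r)$. The main theorem of \cite{CKTT} concerns rewards that are bounded and continuous for $W_p$, with $p<2$. It states that the $W_p$-semicontinuous envelopes of $\Phi$ are a viscosity subsolution and a viscosity supersolution. The restriction on $p$ comes from the compactness used to find extremal points, and the continuity of $\Phi$ is obtained only afterwards, from a comparison principle. In this article we remove the continuity assumption on $h$ altogether, and we determine how regular $\Phi$ is.

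\paragraph{Coercivity and the singular drift}
Without the drift, $\|\grad f\|$ could be read off from \eqref{eq:HJ}, and bounded data would give Lipschitz solutions. With the drift, the equation only bounds $\|\grad f\|$ in terms of the slope of $\cE$, which is infinite on a dense set. Where the slope is large, the direction of the flow plays the role of a time variable, and \eqref{eq:HJ} resembles an evolution equation with a rough time-dependent potential. We shall see that the resulting loss of regularity is exactly logarithmic.

\paragraph{Literature review}
The notion of solution used here was developed in \cite{CKT1,CKT2}, where comparison principles are proved in metric spaces. It builds on the work of Tataru \cite{Ta} and of Feng and Katsoulakis \cite{FK}. When $\cE$ is the Boltzmann entropy, \eqref{eq:control} is a McKean--Vlasov control problem. For such problems, well-posedness is known for much more general Hamiltonians, under Lipschitz-type assumptions on the data; see \cite{CGKPR,DJS} and the discussion in \cite{CKTT}.

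The closest results on regularity that we know of are finite dimensional. Khanin, Khmelev and Sobolevski\u{\i} \cite{KKS} proved that, in a time-dependent potential which is bounded together with its gradient, action minimizers on an interval of length $T$ have terminal speed $O(\log T)$, and that this order is attained. Cannarsa and Cardaliaguet \cite{CC} proved H\"older estimates for coercive evolution equations that are independent of the regularity of the coefficients, and showed that Lipschitz estimates of this kind fail. Two ideas of \cite{KKS} are used below: a minimizer is compared with paths of constant speed, and large speeds are forced by a moving step in the potential.

\paragraph{Our contribution}
For every bounded Borel $h$ we prove that $\Phi$ itself is a viscosity solution, and that
\[
|\Phi(\mu)-\Phi(\nu)|\le\delta\Big(C+\sqrt{2\lambda^{-1}\osc h}\,\log\frac1\delta\Big),\qquad\delta=W_2(\mu,\nu)\le1 .
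\]
The constant $\sqrt{2\lambda^{-1}\osc h}$ cannot be lowered. We obtain the corresponding optimal estimate for every concave modulus of continuity of $h$. In particular, H\"older rewards of any exponent give Lipschitz value functions, whereas uniformly continuous rewards need not. We also prove uniqueness for all rewards that depend continuously on the pair $(\mu,\cE(\mu))$. This includes every bounded $W_2$-continuous reward, with no uniformity.

The main tool is a pursuit lemma. It allows one trajectory to catch up with another exactly, and it reduces the regularity problem to a Hardy inequality for the norm of the control. The underlying device of running the flow from a moving point on a geodesic comes from \cite{DS,MTV}. No compactness is used in the state space, and the comparison principles of \cite{CKT1,CKT2} are not invoked.

\paragraph{Organization}
Section \ref{sec:setting} contains the definitions and the statements. Section \ref{sec:prelim} collects properties of controlled curves, and Section \ref{sec:reg} proves the regularity estimate. The subsolution and supersolution properties are established in Sections \ref{sec:sub} and \ref{sec:super}, uniqueness in Section \ref{sec:comp}, and optimality in Section \ref{sec:opt}. The Appendix identifies our metric description of controlled curves with the equation in \eqref{eq:control}.

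\section{Setting, assumptions and main results}\label{sec:setting}

\textbf{Frequently used notation.} We write $\cD(\cE)=\{\cE<\infty\}$. The local slope of $\cE$ is $|\partial\cE|$, and $\cI=|\partial\cE|^2$, with $\cI=\infty$ outside $\cD(\cE)$. For a bounded function $h$ we put $\osc h=\sup h-\inf h$ and
\[
\omega_h(r)=\sup\{h(\mu)-h(\nu):\sfd(\mu,\nu)\le r\}.
\]
We do not require $\omega_h(0+)=0$. The value of a constant $C$ may change from line to line.

\subsection{Setting and assumptions}

Apart from the optimality example, our arguments use only the following structure.

\begin{assumption}\label{ass}
$(E,\sfd)$ is a complete geodesic space and $\cE:E\to(-\infty,\infty]$ is lower semicontinuous with dense domain. For some $\kappa\in\R$, $\cE$ has an $\mathrm{EVI}_\kappa$ gradient flow on $E$. That is, there is a semigroup $(\sfS_t)_{t\ge0}$ with continuous trajectories such that, for $\mu\in E$ and $\rho\in\cD(\cE)$,
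\begin{equation}\label{eq:EVI}
\tfrac12\sfd^2(\sfS_t\mu,\rho)-\tfrac12\sfd^2(\mu,\rho)\le\int_0^t\Big[\cE(\rho)-\cE(\sfS_s\mu)-\tfrac\kappa2\sfd^2(\sfS_s\mu,\rho)\Big]\dd s .
\end{equation}
\end{assumption}

By the \emph{Wasserstein setting} we mean that $\cE$ is given by \eqref{eq:energy} and satisfies \cite[Assumption 2.1]{CKTT}. Thus $U$ is convex and superlinear, $s\mapsto s^dU(s^{-d})$ is convex and non-increasing, $V$ is $\kappa_V$-convex and $W$ is $\kappa_W$-convex, under the usual growth and doubling conditions. We take $\sfd=W_2$ and $E=\overline{\cD(\cE)}$, which is all of $\cP_2(\R^d)$ if $V$ is finite. Then $\cE$ is finite only on absolutely continuous measures and is semiconvex along generalized geodesics. Assumption \ref{ass} holds, for instance with $\kappa=\kappa_V+\min\{\kappa_W,0\}$, by \cite[Section 9.3 and Theorem 11.2.1]{AGS}.

Set $K=\max\{-\kappa,0\}$ and $I_t=\int_0^te^{-Ks}\dd s$. We use the following facts from \cite[Section 3]{MS}. Trajectories are locally Lipschitz and lie in $\cD(\cI)$ for $t>0$, and $\cE(\sfS_t\mu)+\int_0^t\cI(\sfS_s\mu)\dd s=\cE(\mu)$. Moreover
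\begin{gather}
\sfd(\sfS_t\mu,\sfS_t\nu)\le e^{Kt}\sfd(\mu,\nu),\qquad \sfd(\sfS_t\rho,\rho)\le te^{Kt}|\partial\cE|(\rho),\label{eq:contr}\\
\tfrac12e^{-Kt}\sfd^2(\sfS_t\mu,\rho)+I_t\big(\cE(\sfS_t\mu)-\cE(\rho)\big)\le\tfrac12\sfd^2(\mu,\rho).\label{eq:EVI2}
\end{gather}
By \eqref{eq:EVI2}, $\cE$ is bounded below on bounded sets.

\subsection{The candidate solution}

We measure a control by the rate at which it makes a curve deviate from the flow.

\begin{definition}\label{def:controlled}
Let $\alpha\ge0$ be locally square integrable on an interval. A continuous curve $(\mu_t)$ on that interval is \emph{$\alpha$-controlled} if
\begin{equation}\label{eq:controlled}
\sfd(\mu_t,\sfS_{t-s}\mu_s)\le\int_s^te^{K(t-r)}\alpha_r\dd r\qquad\text{for all }s\le t .
\end{equation}
For a bounded Borel function $h$ on $E$ we set
\[
\cA(\mu_\cdot,\alpha)=\int_0^\infty e^{-t/\lambda}\Big(\lambda^{-1}h(\mu_t)-\tfrac12\alpha_t^2\Big)\dd t,\qquad
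\Phi_h(\mu)=\sup\cA(\mu_\cdot,\alpha).
\]
The supremum runs over all $\alpha$ and all $\alpha$-controlled curves on $[0,\infty)$ with $\mu_0=\mu$. We write $\Phi=\Phi_h$ when there is no ambiguity. A pair is \emph{$\eps$-optimal} if $\cA(\mu_\cdot,\alpha)\ge\Phi(\mu_0)-\eps$.
\end{definition}

Gradient flows are $0$-controlled, so $\inf h\le\Phi\le\sup h$. By \eqref{eq:contr}, controlled curves can be concatenated.

In the Wasserstein setting, let $\partial^\circ\cE(\mu)$ be the element of minimal norm in the subdifferential of $\cE$ at $\mu\in\cD(\cI)$. It equals $\nabla P(\mu)/\mu+\nabla V+\nabla W*\mu$, see \cite[Theorem 10.4.13]{AGS}. We call $(\mu_\cdot,u_\cdot)$ \emph{admissible} for \eqref{eq:control} if:
\begin{itemize}
\item $\mu_\cdot$ is continuous on $[0,\infty)$, locally $AC^2$ on $(0,\infty)$, and $\mu_t\in\cD(\cI)$ for a.e.\ $t$;
\item $u$ is Borel and $t\mapsto\|u_t\|_{L^2(\mu_t)}$ belongs to $L^2(0,T)$ for every $T$;
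\item $\partial_t\mu_t+\nabla\cdot((u_t-\partial^\circ\cE(\mu_t))\mu_t)=0$ in the sense of distributions.
\end{itemize}

\begin{proposition}\label{prop:ident}
In the Wasserstein setting, $\Phi_h$ is the value of \eqref{eq:control} over admissible pairs. The value does not change if $u_t$ is required to lie in the closure of the gradients of test functions.
\end{proposition}

The proof is in the Appendix. Our conventions differ from those of \cite{CKTT} in two ways. The coefficients are normalized so that the drift is exactly the gradient of $\cE$. Also, the $AC^2$ condition is not imposed up to $t=0$. This allows initial data of infinite energy, and makes no difference for the others by Proposition \ref{prop:cEVI}(b).

\subsection{The upper and lower Hamiltonians}

The next two definitions are \cite[Definitions 2.5 and 2.6]{CKTT}, in shorter notation and for arbitrary bounded $h$.

\begin{definition}\label{def:H}
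Let $a>0$ and $\rho_0,\dots,\rho_k\in\cD(\cI)$, and let $\varphi\in C^\infty([0,\infty)^k)$ satisfy $\partial_i\varphi>0$ for all $i$. Write $\sfd_i=\sfd(\cdot,\rho_i)$, $c_0=a$, and $c_i=\partial_i\varphi(\frac12\sfd_1^2,\dots,\frac12\sfd_k^2)$ for $i\ge1$. Put
\begin{gather*}
f=\tfrac a2\sfd_0^2+\varphi\big(\tfrac12\sfd_1^2,\dots,\tfrac12\sfd_k^2\big),\qquad p=a\sfd_0,\qquad q=\sum_{i=1}^kc_i\sfd_i,\\
B=\sum_{i=0}^kc_i\Big[\cE(\rho_i)-\cE-\tfrac\kappa2\sfd_i^2\Big],\qquad
g^\dagger=B+\tfrac12(p+q)^2,\qquad g^\ddagger=-B+\tfrac12p^2-pq-\tfrac12q^2 .
\end{gather*}
Then $H_\dagger$ is the set of all pairs $(f,g^\dagger)$, and $H_\ddagger$ is the set of all pairs $(-f,g^\ddagger)$.
\end{definition}

\begin{definition}\label{def:visc}
A bounded upper semicontinuous $u$ is a \emph{subsolution} of \eqref{eq:HJ} if for every $(f,g^\dagger)\in H_\dagger$ there is a sequence $(\pi_n)$ with
\[
(u-f)(\pi_n)\to\sup(u-f),\qquad\limsup_n\,(u-\lambda g^\dagger-h)(\pi_n)\le0 .
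\]
A bounded lower semicontinuous $v$ is a \emph{supersolution} if for every $(-f,g^\ddagger)\in H_\ddagger$ there is a sequence $(\pi_n)$ with
\[
(v+f)(\pi_n)\to\inf(v+f),\qquad\liminf_n\,(v-\lambda g^\ddagger-h)(\pi_n)\ge0 .
\]
A \emph{viscosity solution} is both a subsolution and a supersolution.
\end{definition}

Such sequences are bounded and eventually lie in $\cD(\cE)$.

\subsection{Main results}

\begin{theorem}[Existence and regularity]\label{thm:main}
Under Assumption \ref{ass}, let $h$ be bounded and Borel. Then $\Phi_h$ is a viscosity solution of \eqref{eq:HJ}. There is a constant $C$, depending only on $\lambda$, $K$ and $\osc h$, such that
\begin{equation}\label{eq:modulus}
\omega_{\Phi_h}(\delta)\le\delta\bigg(C+\int_\delta^1\sqrt{\frac{2\omega_h(s)}\lambda}\,\frac{\mathrm ds}s\bigg),\qquad0<\delta\le1 .
\end{equation}
\end{theorem}

The \emph{energy topology} on $\cD(\cE)$ is that of the metric $\sfd(\mu,\nu)+|\cE(\mu)-\cE(\nu)|$. Let $h_*$ be the lower semicontinuous envelope of $h|_{\cD(\cE)}$ for this topology, extended by $\inf h$ to the rest of $E$. On $\cD(\cE)$ it is an increasing limit of Lipschitz functions of $(\mu,\cE(\mu))$, so it is Borel.

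\begin{theorem}[Uniqueness]\label{thm:uniq}
Under Assumption \ref{ass}, let $h$ be bounded and Borel.
\begin{enumerate}[(a)]
\item $\Phi_{h_*}$ is a viscosity solution of \eqref{eq:HJ}, and every supersolution $v$ satisfies $v\ge\Phi_{h_*}$.
\item If $h|_{\cD(\cE)}$ is continuous for the energy topology, then $u\le\Phi_h\le v$ for every subsolution $u$ and every supersolution $v$. In particular, $\Phi_h$ is the only viscosity solution.
\end{enumerate}
\end{theorem}

Since $\Phi_{h_1}-\Phi_{h_2}\le\sup(h_1-h_2)$, part (b) also gives the comparison principle with two different right-hand sides. It applies to every $h\in C_b(E)$, and so contains \cite[Corollary 2.8]{CKTT}.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\cE(\mu)=\int\mu\log\mu$ on $\cP_2(\R^d)$, with $d\ge1$. Let $\omega:[0,\infty)\to[0,\infty)$ be bounded and concave, possibly discontinuous at $0$, with $\omega(0)=0$ and $\int_0^1\sqrt{\omega(s)}\dd s/s=\infty$. For every $\eps>0$ there is a bounded Borel $h$, depending only on the mean and the variance, such that $\omega_h\le\omega$ and
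\[
\omega_{\Phi_h}(\delta)\ge(1-\eps)\,\delta\int_\delta^1\sqrt{\frac{2\omega(s)}\lambda}\,\frac{\mathrm ds}s\qquad\text{for all small }\delta .
\]
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:opt} together give the following characterization.

\begin{corollary}
Let $\omega\ge0$ be bounded and concave with $\omega(0)=0$. The value function is Lipschitz for all energies in the Wasserstein setting and all Borel $h$ with $\omega_h\le\omega$ if and only if $\int_0^1\sqrt{\omega(s)}\dd s/s<\infty$.
\end{corollary}

For example, if $\omega(s)=|\log s|^{-\gamma}$ near $0$, the condition is $\gamma>2$.

\begin{remark}
Continuity cannot be dropped from Theorem \ref{thm:uniq}(b). Let $\cE$ be the relative entropy with respect to the standard Gaussian $\gamma$, and let $h$ be the indicator function of $\{\gamma\}$. Then $\Phi_h(\gamma)=1$ while $h_*=0$, so $\Phi_h$ and $0$ are two distinct solutions. We do not identify the largest solution for discontinuous $h$.
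\end{remark}

\section{Preliminary results}\label{sec:prelim}

We record the dynamic programming principle, extend the controlled EVI of \cite[Proposition 3.4]{CKTT} to the curves of Definition \ref{def:controlled}, and prove the pursuit lemma.

\subsection{The dynamic programming principle}

\begin{lemma}\label{lem:DPP}
If $\mu_\cdot$ is $\alpha$-controlled, then
\begin{equation}\label{eq:DPP}
\Phi(\mu_t)-\Phi(\mu_0)\le\int_0^t\Big[\tfrac12\alpha_s^2+\lambda^{-1}(\Phi-h)(\mu_s)\Big]\dd s .
\end{equation}
If the pair is $\eps$-optimal, the two sides differ by at most $\eps e^{t/\lambda}$, and $\frac12\int_0^\infty e^{-s/\lambda}\alpha_s^2\dd s\le\osc h+\eps$.
\end{lemma}

\begin{proof}
By concatenation, the function
\[
n(t)=\Phi(\mu_0)-e^{-t/\lambda}\Phi(\mu_t)-\int_0^te^{-s/\lambda}\Big(\lambda^{-1}h(\mu_s)-\tfrac12\alpha_s^2\Big)\dd s
\]
is non-decreasing, and $n(0)=0$. For an $\eps$-optimal pair, $n\le\eps$. The right side of \eqref{eq:DPP} minus the left side equals $e^{t/\lambda}n(t)-\lambda^{-1}\int_0^te^{s/\lambda}n(s)\dd s$, which lies in $[0,e^{t/\lambda}n(t)]$. The last claim follows from $\Phi\ge\inf h$.
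\end{proof}

\subsection{The controlled EVI}

\begin{proposition}\label{prop:cEVI}
Let $\mu_\cdot$ be $\alpha$-controlled on $[0,T]$, and let $0\le s<t\le T$.
\begin{enumerate}[(a)]
\item For every $\rho\in\cD(\cE)$,
\[
\tfrac12\sfd^2(\mu_t,\rho)-\tfrac12\sfd^2(\mu_s,\rho)\le\int_s^t\Big[\cE(\rho)-\cE(\mu_r)-\tfrac\kappa2\sfd^2(\mu_r,\rho)+\alpha_r\sfd(\mu_r,\rho)\Big]\dd r .
\]
\item We have $\cE(\mu_t)<\infty$ and
\begin{equation}\label{eq:energybound}
\frac{\sfd^2(\mu_t,\mu_s)}{2(t-s)}+\cE(\mu_t)\le\cE(\mu_s)+\frac12\int_s^t\alpha_r^2\dd r .
\end{equation}
The curve is $AC^2$ on $[s,T]$ whenever $\cE(\mu_s)<\infty$.
\item For a.e.\ $r$, we have $\mu_r\in\cD(\cI)$ and $\sfd(\mu_{r+\tau},\sfS_\tau\mu_r)\le\tau\alpha_r+o(\tau)$ as $\tau\downarrow0$.
\item In the notation of Definition \ref{def:H},
\begin{equation}\label{eq:chain}
f(\mu_t)-f(\mu_0)\le\int_0^t\Big[B(\mu_r)+\alpha_r(p+q)(\mu_r)\Big]\dd r .
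\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau=(t-s)/N$ and $t_j=s+j\tau$. Put $z_0=\mu_s$ and $z_j=\sfS_\tau\mu_{t_{j-1}}$, and let $\ell_j=\sfd(\mu_{t_j},z_j)$. Then $\ell_0=0$ and $\ell_j\le e^{K\tau}\int_{t_{j-1}}^{t_j}\alpha$ for $j\geq1$.

(a) We have $\frac12\sfd^2(\mu_{t_j},\rho)\le\frac12\sfd^2(z_j,\rho)+\ell_j\sfd(\mu_{t_j},\rho)$. Apply \eqref{eq:EVI} on each subinterval and sum over $j$. The piecewise flows $r\mapsto\sfS_{r-t_{j-1}}\mu_{t_{j-1}}$ converge uniformly to $\mu_\cdot$ as $N\to\infty$. Lower semicontinuity and Fatou's lemma give (a). In particular $\cE(\mu_\cdot)$ is integrable.

(b) Suppose $\cE(\mu_s)<\infty$. By \eqref{eq:EVI2} with $\mu=\mu_{t_j}$ and $\rho=z_j$,
\[
\frac{e^{-K\tau}}{2I_\tau}\sfd^2(z_{j+1},z_j)+\cE(z_{j+1})\le\cE(z_j)+\frac{\ell_j^2}{2I_\tau}.
\]
Sum over $j$, use the Cauchy--Schwarz inequality on both sides, and let $N\to\infty$. Since $z_N\to\mu_t$, we get \eqref{eq:energybound}. The energy is finite for a.e.\ time by (a), hence for all positive times. Finally, \eqref{eq:energybound} reads $\sfd^2(\mu_t,\mu_s)\le2(t-s)(G(t)-G(s))$, where $G(t)=\frac12\int_0^t\alpha^2-\cE(\mu_t)$ is non-decreasing and bounded above. This gives absolute continuity, with $|\dot\mu|^2\le2G'$.

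(c) The second claim holds at Lebesgue points of $\alpha$. If the metric derivative also exists at $r$, then $\sfd(\sfS_\tau\mu_r,\mu_r)\le\tau(|\dot\mu_r|+\alpha_r)+o(\tau)$. Dividing \eqref{eq:EVI} by the time and letting it tend to $0$, we find
\[
\cE(\mu_r)-\cE(\rho)\le(|\dot\mu_r|+\alpha_r)\,\sfd(\mu_r,\rho)+\tfrac K2\sfd^2(\mu_r,\rho)\qquad\text{for all }\rho .
\]
Hence the slope at $\mu_r$ is finite.

(d) This follows from (a), (b), the chain rule and the positivity of the $c_i$.
\end{proof}

\subsection{Steering and pursuit}

\begin{lemma}\label{lem:steer}
Let $x,z\in E$ and let $0\le\beta\in L^2(0,T)$. On a geodesic from $x$ to $z$, let $\gamma_t$ be the point at distance $\min\{\sfd(x,z),\int_0^te^{-Kr}\beta_r\dd r\}$ from $x$. Then $t\mapsto\sfS_t\gamma_t$ is $\beta$-controlled, and
\[
\sfd(\sfS_t\gamma_t,\sfS_tz)\le e^{Kt}\Big(\sfd(x,z)-\int_0^te^{-Kr}\beta_r\dd r\Big)^+ .
\]
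\end{lemma}

\begin{proof}
Both claims follow from \eqref{eq:contr}, because $\sfS_{t-s}\sfS_s\gamma_s=\sfS_t\gamma_s$.
\end{proof}

The next lemma says that a controlled curve can be chased as if the motion took place on a line, without drift.

\begin{lemma}[Pursuit]\label{lem:pursuit}
Let $y_\cdot$ be $\alpha$-controlled on $[t_0,t_1]$, let $0\le\beta\in L^2(t_0,t_1)$, and let $x\in E$ and $r_0\ge e^{-Kt_0}\sfd(x,y_{t_0})$. Suppose that
\[
r(t)=r_0+\int_{t_0}^te^{-Ks}(\alpha_s-\beta_s)\dd s
\]
is non-negative on $[t_0,t_1]$ and vanishes at $t_1$. Then, for every $\eps>0$, there is a $(\beta_t+\eps e^{Kt})$-controlled curve $x_\cdot$ with $x_{t_0}=x$, $x_{t_1}=y_{t_1}$ and
\begin{equation}\label{eq:pursuit}
e^{-Kt}\sfd(x_t,y_t)\le r(t)+\eps(t_1-t).
\end{equation}
\end{lemma}

\begin{proof}
Let $s_0=t_0$, and define $s_{j+1}\in(s_j,t_1)$ by
\[
\int_{s_j}^{s_{j+1}}(e^{-Ks}\alpha_s+1)\dd s=\eps(t_1-s_{j+1}).
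\]
The left side tends to $0$, so $s_j\uparrow t_1$. On $[s_j,s_{j+1}]$ we use the curve of Lemma \ref{lem:steer}, shifted in time, which starts at $x_{s_j}$, has target $z=y_{s_j}$ and has intensity $\beta_t+\eps e^{Kt}$. Let $D(t)$ be the left side of \eqref{eq:pursuit}. By \eqref{eq:controlled} for $y_\cdot$, on this interval
\[
D(t)\le\Big(D(s_j)-\int_{s_j}^t(e^{-Ks}\beta_s+\eps)\dd s\Big)^++\int_{s_j}^te^{-Ks}\alpha_s\dd s .
\]
If the first term is positive, \eqref{eq:pursuit} at time $t$ follows from \eqref{eq:pursuit} at time $s_j$. If it is zero, then $D(t)\le\eps(t_1-s_{j+1})$, and \eqref{eq:pursuit} follows from $r\ge0$. By induction \eqref{eq:pursuit} holds on $[t_0,t_1)$. Hence $x_t\to y_{t_1}$ as $t\uparrow t_1$, and \eqref{eq:controlled} extends to $t_1$ by continuity.
\end{proof}

\section{The modulus of continuity}\label{sec:reg}

In this section we prove \eqref{eq:modulus}. We let one initial point chase an almost optimal curve issued from the other, and the loss is governed by the average size of the control of that curve on a short interval. To bound this average, we compare the curve with pursuers that start on the curve itself.

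\begin{proof}[Proof of \eqref{eq:modulus}]
Write $\omega=\omega_h$. Constants depend only on $\lambda$, $K$ and $\osc h$. Put
\[
\theta(t)=\int_0^te^{(1/\lambda-2K)s}\dd s,\qquad\Theta=\theta(1).
\]
Since $\osc\Phi\le\osc h$, we may assume $\delta\le\min\{1,\Theta/2\}$. Let $\sfd(\mu,\nu)\le\delta$, and let $(y_\cdot,\alpha)$ be $\delta^2$-optimal with $y_0=\nu$. Define $A$ on $[0,\Theta]$ by $A(\theta(t))=e^{(K-1/\lambda)t}\alpha_t$. For $t\le1$ we then have
\[
e^{-Kt}\alpha_t\dd t=A\dd\theta,\qquad e^{-t/\lambda}\alpha_t^2\dd t=A^2\dd\theta,\qquad e^{-t/\lambda}\dd t\le(1+C\theta)\dd\theta .
\]
By Lemma \ref{lem:DPP}, $\int_0^\Theta A^2\le C$.

\medskip\noindent\underline{The cost of a pursuit.}
Let $J=[\theta_0,\theta_0+m]\subset[0,\Theta]$, $b\ge0$ and $r_0\ge0$. Suppose that $r(\theta)=r_0+\int_{\theta_0}^\theta(A-b)$ is non-negative on $J$ and vanishes at its right endpoint. Lemma \ref{lem:pursuit} applies on $\theta^{-1}(J)$ with $\beta_t=be^{(1/\lambda-K)t}$. We have $\int_J(b-A)=r_0$, and therefore
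\[
\frac12\int_J(b^2-A^2)=br_0-\frac12\int_J(A-b)^2 .
\]
Fix any $R>\max_Jr$. Replacing $y_\cdot$ by the pursuer on $\theta^{-1}(J)$ thus lowers the payoff on that interval by at most
\begin{equation}\label{eq:loss}
br_0-\frac12\int_J(A-b)^2+\lambda^{-1}\big(1+C(\theta_0+m)\big)\,m\,\omega(e^KR),
\end{equation}
up to an error that vanishes with the parameter $\eps$ of the lemma. We use this in two ways.

First, let
\[
b^*=\min_{0<\theta\le2\delta}\frac1\theta\Big(\delta+\int_0^\theta A\Big).
\]
Take $\theta_0=0$, $r_0=\delta$ and $b=b^*$, let $m$ be a minimizer, and start the pursuer at $\mu$. This gives
\begin{equation}\label{eq:first}
\Phi(\nu)-\Phi(\mu)\le\delta(b^*+C).
\end{equation}

Second, suppose that $r_0=0$ and $\theta_0\le\delta\le m$, and start the pursuer on $y_\cdot$. The modified curve is a competitor for $\Phi(\nu)$, so \eqref{eq:loss} is at least $-\delta^2\ge-m^2$. Using only $\omega\le\osc h$, we get $\int_J(A-b)^2\le Cm$, and hence $\max_Jr\le Cm$. Returning to \eqref{eq:loss} with this information, we find a constant $C_1\ge1$ such that
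\begin{equation}\label{eq:var}
\int_J(A-b)^2\le m\big(2\lambda^{-1}\omega(C_1m)+C_1m\big)\le m\,\varsigma(m)^2,
\end{equation}
where
\[
\varsigma(m)=\int_m^{em}\big(2\lambda^{-1}\omega(C_1s)+C_1s\big)^{1/2}\,\frac{\mathrm ds}s .
\]
The function $\varsigma$ is positive, non-decreasing and locally Lipschitz.

\medskip\noindent\underline{Choice of the starting time.}
By the definition of $b^*$, we have $\int_0^\theta(A-b^*+1)\ge\theta-\delta$ on $[0,2\delta]$. Let $\theta_0$ minimize the left side over $[0,2\delta]$. The minimum is non-positive, so $\theta_0\le\delta$. Put $m_1=\Theta/2$, and for $0<m\le m_1$ define
\[
\bar A(m)=\frac1m\int_{\theta_0}^{\theta_0+m}A,\qquad\underline A(m)=\inf_{0<m'\le m}\bar A(m').
\]
The choice of $\theta_0$ and the $L^2$ bound on $A$ give
\begin{equation}\label{eq:ends}
\underline A(\delta)\ge b^*-1,\qquad\underline A(m_1)\le C .
\end{equation}
On $[\delta,m_1]$ the function $\underline A$ is absolutely continuous. It is locally constant off the closed set $\mathcal R=\{m\in[\delta,m_1]:\underline A(m)=\bar A(m)\}$, and $\underline A'=\bar A'$ a.e.\ on $\mathcal R$.

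If $m\in\mathcal R$, the choice $b=\bar A(m)$, $r_0=0$ makes $r$ non-negative on $J$ and zero at its endpoint. So \eqref{eq:var} yields
\[
D(m):=\int_{\theta_0}^{\theta_0+m}\big(A-\bar A(m)\big)^2\le m\,\varsigma(m)^2\qquad(m\in\mathcal R).
\]
Differentiation shows that $D'=(m\bar A')^2$ a.e. Set $Q(m)=\int_\delta^m(s\underline A'(s))^2\dd s$. If $\mathcal R\cap[\delta,m]$ is empty, then $Q(m)=0$. Otherwise $Q(m)=Q(m^-)\le D(m^-)$, where $m^-$ is the largest point of that set. In both cases
\[
Q(m)\le m\,\varsigma(m)^2\qquad\text{for all }m\in[\delta,m_1].
\]

\medskip\noindent\underline{A Hardy inequality.}
By Young's inequality and an integration by parts,
\begin{align*}
2\int_\delta^{m_1}|\underline A'|\dd m&\le\int_\delta^{m_1}\Big(\frac{Q'}{m\varsigma}+\frac\varsigma m\Big)\dd m
=\frac{Q(m_1)}{m_1\varsigma(m_1)}+\int_\delta^{m_1}\Big(Q\,\frac{\varsigma+m\varsigma'}{m^2\varsigma^2}+\frac\varsigma m\Big)\dd m\\
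&\le2\varsigma(m_1)+2\int_\delta^{m_1}\frac\varsigma m\dd m .
\end{align*}
Since $\varsigma(m)\le\sqrt{2\omega(eC_1m)/\lambda}+\sqrt{eC_1m}$, this and \eqref{eq:ends} give
\[
b^*\le C+\int_\delta^1\sqrt{2\omega(s)/\lambda}\,\frac{\mathrm ds}s .
\]
Inserting this into \eqref{eq:first} proves \eqref{eq:modulus}.
\end{proof}

In particular, $\Phi$ is uniformly continuous for every bounded Borel $h$.

\section{The subsolution property}\label{sec:sub}

The proof in \cite{CKTT} passes to a limit point of almost maximizers, which requires continuity of $h$. Here we select a good time on an almost optimal curve, so that all terms are evaluated at the same point.

\begin{proposition}\label{prop:sub}
If $h$ is bounded and Borel, then $\Phi$ is a subsolution of \eqref{eq:HJ}.
\end{proposition}

\begin{proof}
Fix $(f,g^\dagger)\in H_\dagger$ and let $m=\sup(\Phi-f)$. For $\tau\in(0,1)$, choose $\mu_0$ with $(\Phi-f)(\mu_0)\ge m-\tau^2$, and a $\tau^2$-optimal pair $(\mu_\cdot,\alpha)$ starting there. Constants are independent of $\tau$. Since $f$ is coercive and $\int_0^1\alpha^2\le C$, \eqref{eq:contr} and \eqref{eq:controlled} show that the points $\mu_t$, $t\le1$, stay in a fixed bounded set. On this set $g^\dagger\le C$, so
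\[
G(t):=\lambda^{-1}(\Phi-\lambda g^\dagger-h)(\mu_t)\ge-C .
\]
By \eqref{eq:chain} and Young's inequality, $f(\mu_t)-f(\mu_0)\le\int_0^t[g^\dagger(\mu_s)+\frac12\alpha_s^2]\dd s$. Together with Lemma \ref{lem:DPP}, this gives
\[
m\ge(\Phi-f)(\mu_t)\ge m-C\tau^2+\int_0^tG(s)\dd s,\qquad0\le t\le\tau .
\]
Hence $(\Phi-f)(\mu_t)\ge m-C\tau$ for all $t\le\tau$, and $G(t)\le C\tau$ for at least one $t\le\tau$. Letting $\tau\to0$ produces the required sequence.
\end{proof}

\section{The supersolution property}\label{sec:super}

We now steer towards $\rho_0$ by means of Lemma \ref{lem:steer}. The resulting inequality involves the energy at the final time and the average of $h$ along the curve. A pigeonhole argument in logarithmic time reconciles the two.

\begin{proposition}\label{prop:super}
If $h$ is bounded and Borel, then $\Phi$ is a supersolution of \eqref{eq:HJ}.
\end{proposition}

\begin{proof}
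Fix $(-f,g^\ddagger)\in H_\ddagger$ and let $m=\inf(\Phi+f)$. For small $\tau$, choose $x$ with $(\Phi+f)(x)\le m+\tau^3$. Constants are independent of $\tau$, and all points below lie in a fixed bounded set. Apply Lemma \ref{lem:steer} with $z=\rho_0$ and $\beta_t=p(x)e^{Kt}$. For $t\le\tau\le1/a$ we have $\sfd(x,\gamma_t)=p(x)t$ and $\sfd_0(\gamma_t)=(1-at)\sfd_0(x)$. Put $\mu_t=\sfS_t\gamma_t$, and
\[
\chi(t)=\lambda^{-1}(\Phi-h)(\mu_t),\qquad\bar\chi(t)=\frac1t\int_0^t\chi .
\]
By \eqref{eq:DPP} and Taylor's formula,
\begin{align}
\Phi(\mu_t)-\Phi(x)&\le t\bar\chi(t)+\tfrac t2p(x)^2+Ct^2,\label{eq:s1}\\
f(\gamma_t)-f(x)&\le t\big(-p(x)^2+p(x)q(x)\big)+Ct^2 .\label{eq:s2}
\end{align}

\noindent\underline{The distances $\sfd_i$ are almost constant.}
Since $\rho_i\in\cD(\cI)$, \eqref{eq:contr} gives
\begin{equation}\label{eq:s3}
\sfd_i(\mu_t)-C\tau\le\sfd_i(\sfS_s\gamma_t)\le\sfd_i(x)+C\tau,\qquad0\le s\le t\le\tau .
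\end{equation}
On the other hand, \eqref{eq:s1} and the choice of $x$ give $f(\mu_t)\ge f(x)-C\tau$. As a function of the numbers $\frac12\sfd_i^2$, $f$ has partial derivatives between two positive constants on bounded sets. None of these numbers increases by more than $C\tau$ from $x$ to $\mu_t$, so none decreases by more than $C\tau$; compare \cite[Lemma A.1]{CKTT}. With \eqref{eq:s3}, this shows that
\begin{equation}\label{eq:s4}
|\sfd_i(\sfS_s\gamma_t)-\sfd_i(x)|\le C\sqrt\tau,\qquad0\le s\le t\le\tau .
\end{equation}

\noindent\underline{The inequality at the final time.}
Apply \eqref{eq:chain} to the flow starting from $\gamma_t$. Using $\cE(\sfS_s\gamma_t)\ge\cE(\mu_t)$ and \eqref{eq:s4}, we obtain
\[
f(\mu_t)-f(\gamma_t)\le tB(\mu_t)+Ct\sqrt\tau\,(1+|\cE(\mu_t)|).
\]
Add this to \eqref{eq:s1} and \eqref{eq:s2}. The sum of the left sides is at least $-\tau^3$. For $t\in[\tau^2,\tau]$ we divide by $t$ and use \eqref{eq:s4} again, which gives
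\[
\big(-B+\tfrac12p^2-pq\big)(\mu_t)\le\bar\chi(t)+C\sqrt\tau\,(1+|\cE(\mu_t)|).
\]
Since $-B(\mu_t)\ge a|\cE(\mu_t)|-C$, it follows that $|\cE(\mu_t)|\le C$ for small $\tau$. Therefore
\[
g^\ddagger(\mu_t)\le\bar\chi(t)+C\sqrt\tau,\qquad t\in[\tau^2,\tau].
\]

\noindent\underline{Choice of the time.}
We have $t\bar\chi'=\chi-\bar\chi$ a.e., so
\[
\int_{\tau^2}^\tau(\bar\chi-\chi)\,\frac{\mathrm dt}t=\bar\chi(\tau^2)-\bar\chi(\tau)\le C .
\]
Hence there is $t\in[\tau^2,\tau]$ with $\bar\chi(t)\le\chi(t)+C/|\log\tau|$. At this time
\[
(\Phi-\lambda g^\ddagger-h)(\mu_t)\ge-C/|\log\tau|,\qquad(\Phi+f)(\mu_t)\le m+C\tau,
\]
where the second inequality comes from \eqref{eq:s1} and \eqref{eq:s3}. Let $\tau\to0$.
\end{proof}

Section \ref{sec:reg} and Propositions \ref{prop:sub} and \ref{prop:super} prove Theorem \ref{thm:main}.

\section{The comparison with the value function}\label{sec:comp}

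We compare sub- and supersolutions with the value function through their quadratic convolutions. As in Tataru's method \cite{Ta}, the centre of the test function is moved along the flow, and Ekeland's principle replaces compactness.

\begin{lemma}\label{lem:quad}
Let $\rho\in\cD(\cI)$ and $\sigma>0$, and write $r_n=\sfd(\pi_n,\rho)$. If $u$ is a subsolution, there is a maximizing sequence $(\pi_n)\subset\cD(\cE)$ for $u-\sfd^2(\cdot,\rho)/(2\sigma)$ with
\begin{equation}\label{eq:qsub}
\cE(\pi_n)-\cE(\rho)\le\frac K2r_n^2+\frac{r_n^2}{2\sigma}-\frac\sigma\lambda(u-h)(\pi_n)+o(1).
\end{equation}
If $v$ is a supersolution, there is a minimizing sequence $(\pi_n)\subset\cD(\cE)$ for $v+\sfd^2(\cdot,\rho)/(2\sigma)$ with
\begin{equation}\label{eq:qsuper}
\cE(\pi_n)-\cE(\rho)\le\frac K2r_n^2-\frac{r_n^2}{2\sigma}+\frac\sigma\lambda(v-h)(\pi_n)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
In Definition \ref{def:H} take $k=1$, $\rho_0=\rho_1=\rho$, $\varphi(x)=\eps x$ and $a=1/\sigma-\eps$. Then $f=\sfd^2(\cdot,\rho)/(2\sigma)$ for all $\eps \in (0,1/\sigma)$, and \eqref{eq:qsub} follows from $-\kappa\le K$. In the same way we get \eqref{eq:qsuper} with an additional error $O(\eps)$, which a diagonal argument removes.
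\end{proof}

We also need the following consequence of \eqref{eq:EVI} and the continuity of $s\mapsto\cE(\sfS_s\rho)$. For fixed $\rho\in\cD(\cE)$, and uniformly for $\pi\in\cD(\cE)$ in a bounded set,
\begin{equation}\label{eq:exp}
\tfrac12\sfd^2(\sfS_s\rho,\pi)\le\tfrac12\sfd^2(\rho,\pi)+s\Big[\cE(\pi)-\cE(\rho)+\tfrac K2\sfd^2(\rho,\pi)\Big]+o(s).
\end{equation}

\subsection{Supersolutions}

\begin{proof}[Proof of Theorem \ref{thm:uniq}(a)]
Let $v$ be a supersolution and let $\mu_\cdot$ be $\alpha$-controlled. For $\sigma\in(0,1)$ put
\[
G_\sigma(t)=\inf_\pi\Big\{v(\pi)+\frac{\sfd^2(\pi,\mu_t)}{2\sigma}\Big\}.
\]
This function is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. By lower semicontinuity, $G_\sigma(t)\uparrow v(\mu_t)$ as $\sigma\downarrow0$.

Let $t$ be a time at which $G_\sigma$ is differentiable and Proposition \ref{prop:cEVI}(c) holds. Take the sequence of \eqref{eq:qsuper} with $\rho=\mu_t$. By \eqref{eq:exp}, uniformly in $n$,
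\[
\tfrac12\sfd^2(\pi_n,\mu_{t+s})\le\tfrac12r_n^2+s\Big[\cE(\pi_n)-\cE(\mu_t)+\tfrac K2r_n^2+\alpha_tr_n\Big]+o(s).
\]
Use $\pi_n$ as a competitor for $G_\sigma(t+s)$, insert \eqref{eq:qsuper}, and let first $n\to\infty$ and then $s\to0$. Since $\alpha_tr_n/\sigma-r_n^2/(2\sigma^2)\le\frac12\alpha_t^2$, we obtain
\begin{equation}\label{eq:Gprime}
G_\sigma'(t)\le\tfrac12\alpha_t^2+\limsup_n\Big[\frac{Kr_n^2}\sigma+\lambda^{-1}(v-h)(\pi_n)\Big]\le\tfrac12\alpha_t^2+C .
\end{equation}

Now let $\sigma\to0$ along a sequence, with $n\to\infty$ first. We have $v(\pi_n)+r_n^2/(2\sigma)\le v(\mu_t)+o(1)$. By lower semicontinuity of $v$, it follows that $r_n^2/\sigma\to0$ and $v(\pi_n)\to v(\mu_t)$. By \eqref{eq:qsuper} and lower semicontinuity of $\cE$, also $\cE(\pi_n)\to\cE(\mu_t)$. Thus, for a.e.\ $t$,
\[
\limsup_{\sigma\to0}\big(G_\sigma'-\lambda^{-1}G_\sigma\big)(t)\le\tfrac12\alpha_t^2-\lambda^{-1}h_*(\mu_t).
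\]
By \eqref{eq:Gprime}, Fatou's lemma applies to the derivative of $e^{-t/\lambda}G_\sigma(t)$, and gives
\[
e^{-T/\lambda}v(\mu_T)-v(\mu_0)\le\int_0^Te^{-t/\lambda}\Big(\tfrac12\alpha_t^2-\lambda^{-1}h_*(\mu_t)\Big)\dd t .
\]
Letting $T\to\infty$ and optimizing over the curve, we get $v\ge\Phi_{h_*}$.

By Theorem \ref{thm:main}, $\Phi_{h_*}$ is a solution with right-hand side $h_*$. Since $h_*\le h$, it is a subsolution with right-hand side $h$. For the supersolution property, replace each $\pi_n\in\cD(\cE)$ in Definition \ref{def:visc} by a point $\pi_n'$ with $h(\pi_n')\le h_*(\pi_n)+1/n$. The functions $\Phi_{h_*}$, $f$ and $g^\ddagger$ are continuous for the energy topology, so $\pi_n'$ can be chosen to change each of them by at most $1/n$.
\end{proof}

\subsection{Subsolutions}

In this subsection $h$ is continuous on $\cD(\cE)$ for the energy topology, $u$ is a subsolution, and $w=u-\Phi$. Constants depend only on $\lambda$, $K$, $\|u\|_\infty$ and $\|h\|_\infty$. We first show that a positive value of $w$ can always be increased.

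\begin{lemma}\label{lem:local}
There is a constant $C_0$ with the following property. For every $\rho\in\cD(\cE)$ and $\eps>0$ there are $\tau>0$ and $\pi\in\cD(\cE)$ such that, with $D=C_0(u(\pi)-u(\rho)+C_0\tau)$,
\begin{gather}
w(\pi)\ge w(\rho)+\tau\lambda^{-1}(w(\rho)-3\eps),\label{eq:l1}\\
\sfd(\pi,\sfS_\tau\rho)\le D,\qquad\tau+\sfd(\pi,\rho)+\cE(\pi)-\cE(\rho)\le D .\label{eq:l2}
\end{gather}
\end{lemma}

\begin{proof}
\underline{One step.}
Let $\sigma(t)=\int_0^te^{2Ks}\dd s$, so that $\sigma'=1+2K\sigma$. For $x\in\cD(\cE)$ and $0<t\le1$ put
\[
F_x(t)=\sup_\pi\Big\{u(\pi)-\frac{\sfd^2(\pi,\sfS_tx)}{2\sigma(t)}\Big\}.
\]
This function is continuous. By \eqref{eq:EVI2},
\begin{equation}\label{eq:diss}
\sfd^2(\sfS_tx,x)\le2te^{Kt}\big(\cE(x)-\cE(\sfS_tx)\big)=o(t),
\end{equation}
so $\liminf_{t\downarrow0}F_x(t)\ge u(x)$. Call $\pi$ a \emph{$t$-successor} of $x$, with \emph{cost} $A=\sfd^2(\pi,\sfS_tx)/(2\sigma(t))$, if
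\[
u(\pi)-A\ge F_x(t)-t^2,\qquad\cE(\pi)\le\cE(\sfS_tx)+C_1(A+t).
\]
We fix $C_1$ so large that the sequence in \eqref{eq:qsub}, taken with centre $\sfS_tx$ and $\sigma=\sigma(t)$, eventually consists of $t$-successors. Along a subsequence, $r_n\to r$ and $(u-h)(\pi_n)\to\xi$. Use $\pi_n$ as a competitor for $F_x(t+s)$. By \eqref{eq:exp} and \eqref{eq:qsub},
\[
F_x(t+s)\ge F_x(t)+s\Big[\frac{\sigma'r^2}{2\sigma^2}-\frac{Kr^2}\sigma-\frac{r^2}{2\sigma^2}+\frac\xi\lambda\Big]+o(s)=F_x(t)+\frac{s\xi}\lambda+o(s).
\]
Integrating this bound on the right Dini derivative gives
\begin{equation}\label{eq:onestep}
F_x(t)\ge u(x)+t\lambda^{-1}\inf\big\{(u-h)(\pi):\pi\text{ is a $t'$-successor of $x$ for some }t'\le t\big\}.
\end{equation}
In particular $F_x(t)\ge u(x)-Ct$. From this and \eqref{eq:diss}, every $t$-successor satisfies
\begin{equation}\label{eq:succ}
\begin{gathered}
A+t\le u(\pi)-u(x)+Ct,\qquad\sfd(\pi,\sfS_tx)\le C\sqrt{tA},\\
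\sfd(\pi,x)+\cE(\pi)-\cE(x)\le C(A+t).
\end{gathered}
\end{equation}

\noindent\underline{Chains.}
A \emph{chain} is a finite sequence $\pi_0=\rho,\pi_1,\dots,\pi_N$ in which $\pi_j$ is a $t_j$-successor of $\pi_{j-1}$, with cost $A_j$, and $T=\sum t_j\le1$. Put $A=\sum A_j$. Summing \eqref{eq:succ}, and using \eqref{eq:contr} and Cauchy--Schwarz for the second inequality, we see that \eqref{eq:succ} also holds with $(x,\pi,t)$ replaced by $(\rho,\pi_N,T)$. Hence the endpoint of every chain satisfies \eqref{eq:l2} with $\tau=T$, for a suitable $C_0$.

The same inequalities give the following limits as $T\to0$, uniformly over all chains. First, $A\le C$, so $\pi_N\to\rho$. Next, upper semicontinuity of $u$ gives $A\to0$ and $u(\pi_N)\to u(\rho)$. Finally, lower semicontinuity of $\cE$ gives $\cE(\pi_N)\to\cE(\rho)$. So, if $\tau$ is small, every chain with $T\le\tau$ satisfies $(u-h)(\pi_N)\ge(u-h)(\rho)-\eps$.

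Take a chain with $N$ equal steps $t=\tau/N$. Applying \eqref{eq:onestep} at each step, we get
\begin{equation}\label{eq:uchain}
u(\pi_N)\ge u(\rho)+A+\tau\lambda^{-1}\big((u-h)(\rho)-\eps\big)-\tau t .
\end{equation}

\noindent\underline{A controlled curve following the chain.}
Let $z_j=\sfS_t\pi_{j-1}$. On $[0,t]$ we follow the flow from $\rho$ to $z_1$. On $[jt,(j+1)t]$, for $1\le j<N$, we use Lemma \ref{lem:steer} with starting point $z_j$, target $\pi_j$ and constant intensity $e^{Kt}\sfd(z_j,\pi_j)/t$. This piece ends at $z_{j+1}$. We obtain an $\alpha$-controlled curve $\mu_\cdot$ from $\rho$ to $z_N$ with $\frac12\int_0^\tau\alpha^2\le e^{4Kt}A$.

Recall that $A\to0$ as $\tau\to0$, uniformly in $N$. By \eqref{eq:controlled}, \eqref{eq:energybound} and lower semicontinuity, the whole curve then lies in an arbitrarily small neighbourhood of $\rho$ for the energy topology. We may thus fix $\tau$, independently of $N$, such that also $(\Phi-h)(\mu_s)\le(\Phi-h)(\rho)+\eps$ for $s\le\tau$. By \eqref{eq:DPP},
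\[
\Phi(\pi_N)\le\Phi(\rho)+e^{4Kt}A+\tau\lambda^{-1}\big((\Phi-h)(\rho)+\eps\big)+\omega_\Phi(C\sqrt t),
\]
where we used $\sfd(\pi_N,z_N)\le C\sqrt t$. Subtract this from \eqref{eq:uchain}. Since $\Phi$ is uniformly continuous and $A\le C$, \eqref{eq:l1} holds with $\pi=\pi_N$ when $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}(b)]
Controlled curves lie in $\cD(\cE)$ at positive times, so $\Phi_{h_*}=\Phi$ and part (a) gives $v\ge\Phi$.

Suppose that $m=w(\bar\rho)>0$ for some $\bar\rho\in\cD(\cE)$. Let $Z$ be the set of $(\pi,t)\in E\times[0,\infty)$ such that
\[
w(\pi)\ge m+\frac{mt}{2\lambda},\qquad e^{-Kt}\sfd(\pi,\sfS_t\bar\rho)\le C_0\big(u(\pi)-u(\bar\rho)+C_0t\big).
\]
This set is closed and bounded, and contains $(\bar\rho,0)$. The function $\Psi(\pi,t)=\cE(\pi)-C_0(u(\pi)+C_0t)$ is lower semicontinuous and bounded below on $Z$. Ekeland's principle \cite{Ek} provides $(\rho,t)\in Z$, with $\rho\in\cD(\cE)$, such that
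\[
\Psi(\pi,t')>\Psi(\rho,t)-\sfd(\pi,\rho)-|t'-t|\qquad\text{for all }(\pi,t')\in Z\setminus\{(\rho,t)\}.
\]
Apply Lemma \ref{lem:local} at $\rho$ with $\eps=m/6$. By \eqref{eq:l1}, \eqref{eq:contr} and the first inequality in \eqref{eq:l2}, the point $(\pi,t+\tau)$ belongs to $Z$. The second inequality in \eqref{eq:l2} says that $\Psi(\pi,t+\tau)\le\Psi(\rho,t)-\sfd(\pi,\rho)-\tau$, a contradiction. Hence $u\le\Phi$ on $\cD(\cE)$.

Finally, let $\rho\in E$ be arbitrary, and choose $\rho_n\in\cD(\cI)$ with $\sfd(\rho_n,\rho)\le1/n$. Lemma \ref{lem:quad} with $\sigma=1/n$ gives $\pi_n\in\cD(\cE)$ with $u(\pi_n)-\frac n2\sfd^2(\pi_n,\rho_n)\ge u(\rho)-1/n$. Then $\pi_n\to\rho$, and $u(\rho)\le\lim_n\Phi(\pi_n)=\Phi(\rho)$.
\end{proof}

\section{The optimality of the modulus}\label{sec:opt}

Under the heat flow the variance acts as a clock, which is expensive to alter near Dirac masses. We penalize measures whose mean lags behind a target that moves with this clock, and we compute the value along the target by a verification argument.

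\begin{proof}[Proof of Theorem \ref{thm:opt}]
Fix $\eta\in(0,1/4]$. We construct $h$ with $\omega_h\le(1+11\eta)\omega$ and
\begin{equation}\label{eq:goal}
\omega_{\Phi_h}(\delta)\ge\delta\Big(\int_\delta^1\sqrt{2\omega(s)/\lambda}\,\frac{\mathrm ds}s-C\Big)\qquad\text{for all small }\delta .
\end{equation}
Applying this to $\omega/(1+11\eta)$, with $\eta$ small, proves the theorem, because the integral diverges.

\medskip\noindent\underline{Reduction to two variables.}
For a measure $\mu$ with mean $\bar z$, let $x=\bar z\cdot e_1$ and $\theta=\frac1{2d}\int|z-\bar z|^2\dd\mu$. Both $x$ and $\sqrt{2d\theta}$ are $1$-Lipschitz for $W_2$. Along an admissible pair we have $\theta_t>0$ for $t>0$, and
\[
\dot x=u^1,\qquad\dot\theta=1+\sqrt{2\theta/d}\;u^2,\qquad(u^1)^2+(u^2)^2\le\|u\|^2_{L^2(\mu)} .
\]
Here $u^1$ and $u^2$ are the components of $u$ along the orthonormal fields $e_1$ and $(z-\bar z)/\sqrt{2d\theta}$. Thus, for a $C^1$ function $\phi(x,\theta)$,
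\begin{equation}\label{eq:ver}
\frac{\mathrm d}{\mathrm dt}\phi(x_t,\theta_t)\le H\phi+\tfrac12\|u\|^2_{L^2(\mu)},\qquad H\phi=\phi_\theta+\tfrac12\phi_x^2+\frac\theta d\phi_\theta^2 .
\end{equation}
Equality holds if $u(z)=\phi_xe_1+\phi_\theta(z-\bar z)/d$.

\medskip\noindent\underline{The target.}
The function $\omega$ is non-decreasing and subadditive. The quotient $L(r)=\omega(r)/r$ is non-increasing, and $L(0+)=\infty$ because the integral diverges. For $\varrho>0$ put
\begin{equation}\label{eq:param}
\sigma=\sqrt{2\omega(\varrho)/\lambda},\qquad\theta=\frac{2\varrho}{\eta\sigma},\qquad\text{so that}\qquad\frac\sigma\theta=\frac\eta\lambda L(\varrho).
\end{equation}
The map $\varrho\mapsto\theta$ is an increasing bijection of $(0,\infty)$, so we may regard $\sigma$ and $\varrho$ as functions of $\theta$. Then $\sigma$ is continuous, non-decreasing and bounded by a constant $\bar\sigma$. Moreover $\sigma/\theta$ is non-increasing and tends to $\infty$ at $0$.

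For a small $\theta_*\le1/(2d)$ and $0<\theta\le\theta_*$ define
\begin{gather*}
c=\int_\theta^{\theta_*}\frac{\sigma(s)}s\dd s,\qquad y=\int_0^\theta\sigma,\qquad X=\int_0^\theta\frac{c(s)}{1-sc(s)^2/d}\dd s,\qquad Y=X-\eta y,\\
\phi_0=\int_0^\theta\Big(cX'-\tfrac12c^2\Big),\qquad h_0=\phi_0-\frac{\lambda\theta c^4}{4d}.
\end{gather*}
Extend these six functions as constants for $\theta\ge\theta_*$, and put $b=Y/\theta$ and $x_*=1/(2\bar\sigma)$. We claim that, if $\theta_*$ is small enough, the following hold on $(0,\theta_*]$.
\begin{enumerate}[(i)]
\item $\theta c^2\le\frac12$ and $X<x_*$. As functions of $\sqrt{2d\theta}$, $X$ and $h_0$ are Lipschitz with constants $\eta$ and $\eta\omega(1)$ respectively.
\item $2\theta(c+2\bar\sigma)^3\le\eta\sigma$.
\item $0\le X'-c\le\eta\sigma$, $\;\varrho\le\eta y\le2\varrho$, and $0\le b-c\le\sigma$.
\item $b\le\eta L(X)$.
\end{enumerate}
Item (i) follows from $c\le\bar\sigma\log(\theta_*/\theta)$, which makes $\sqrt\theta(1+c)^4$ uniformly small.

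For (ii), let $\ell=\sigma(\theta)/\theta$, which is at least $\sigma(\theta_*)/\theta_*$ and hence large. For $s\ge\theta$ we have $\sigma(s)\le\min\{\bar\sigma,\ell s\}\le\bar\sigma^{3/4}(\ell s)^{1/4}$. So $c\le4\bar\sigma^{3/4}\ell^{1/4}$, and (ii) follows.

For (iii), note that $0\le X'-c\le2\theta c^3$ and $\theta\sigma/2\le y\le\theta\sigma$. Since $\int_0^\theta c=\theta c+y$, we get $y\le X-\theta c\le(1+\eta)y$, which gives the bounds on $b-c$.

For (iv), fix $\theta$ and write $X=X(\theta)$. If $\varrho(s)\ge X$, then $\sigma(s)/s\le L(X)/\lambda$ by \eqref{eq:param}. Otherwise $\sigma(s)\le2X/(\eta s)$, so $\sigma(s)\le\sqrt{2\bar\sigma X/(\eta s)}$. Therefore
\[
c\le\theta_*L(X)/\lambda+2\sqrt{2\bar\sigma X/(\eta\theta)} .
\]
Since $X/\theta\le c+2\bar\sigma$, we get $c\le2\theta_*L(X)/\lambda+C$, with $C$ independent of $\theta_*$. Now $b\le c+\bar\sigma$, and $L(X)\ge L(X(\theta_*))\to\infty$ as $\theta_*\to0$. This proves (iv).

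\medskip\noindent\underline{The reward and the verification function.}
With $r=X(\theta)-x$, define
\[
h=h_0(\theta)-(1+7\eta)\,\omega(r^+),
\]
where $X=h_0=0$ at $\theta=0$. By (i), the concavity of $\omega$ and $2d\theta_*\le1$,
\[
\omega_h\le\big(\eta+(1+7\eta)(1+\eta)\big)\omega\le(1+11\eta)\omega .
\]
For $\theta>0$ define
\[
\phi(x,\theta)=\begin{cases}\phi_0+c\,(\min\{x,x_*\}-X),&x\ge Y,\\[3pt]
N(\theta)+\dfrac{(x^+)^2}{2\theta},&x\le Y,\end{cases}
\qquad N=\phi_0+c\,(Y-X)-\frac{Y^2}{2\theta}.
\]
This function is continuous and bounded below. It is $C^1$ on each of the six closed regions cut out by $x=Y$, $x=x_*$ and $\theta=\theta_*$. Along an absolutely continuous path, \eqref{eq:ver} therefore holds a.e., with $H\phi$ computed in any region containing the current point. We claim that in each region
\begin{equation}\label{eq:Hphi}
\lambda H\phi\le\frac{\lambda\theta c^4}{4d}+(1+6\eta)\,\omega(r^+),
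\end{equation}
with equality when $r=0$. Consider first $\theta\le\theta_*$.

If $Y\le x\le x_*$, then $\phi_x=c$ and $\phi_\theta=-c^2/2+\sigma r/\theta$. Hence
\[
H\phi=\frac{\theta c^4}{4d}+\frac{\sigma r}\theta\Big(1-\frac{\theta c^2}d+\frac{\sigma r}d\Big).
\]
The bracket lies in $[0,2]$, by (i) and $|r|\le x_*$. For $0<r\le\eta y\le2\varrho$, \eqref{eq:param} gives $\omega(r)\ge rL(\varrho)/2=\lambda\sigma r/(2\eta\theta)$. So \eqref{eq:Hphi} holds, with equality at $r=0$.

If $x\ge x_*$, then $\phi_x=0$ and $\phi_\theta=-c^2/2-\sigma(x_*-X)/\theta\in[-1/\theta,0]$. Hence $H\phi\le0$.

If $x\le Y$, then $0\le\phi_x\le b$ and $\phi_\theta=N'-\phi_x^2/2$. A computation gives
\[
N'=\frac{\eta\sigma y}\theta+(b-c)\Big(\frac{b-c}2+c-Y'\Big).
\]
By (iii), $c-Y'\in[0,\eta\sigma]$, so $0\le N'\le(\frac12+2\eta)\sigma^2$ and $|\phi_\theta|\le\frac12(c+2\sigma)^2$. By (ii),
\[
H\phi\le N'+\frac{\theta(c+2\sigma)^4}{4d}\le\frac{\theta c^4}{4d}+\Big(\frac12+3\eta\Big)\sigma^2 .
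\]
Since $r\ge\eta y\ge\varrho$ and $\lambda\sigma^2/2=\omega(\varrho)$, this gives \eqref{eq:Hphi}.

Now let $\theta\ge\theta_*$, so that $c=0$. For $x\ge Y$ the function $\phi$ is constant. For $x\le Y$ we have $N'=b^2/2$ and $|\phi_\theta|\le b^2/2$, with $b\le\sigma(\theta_*)\theta_*/\theta$. By (ii) at $\theta_*$, it follows that $H\phi\le(\frac12+\eta)\sigma(\theta_*)^2$. Since $r\ge\varrho(\theta_*)$, \eqref{eq:Hphi} holds again.

Finally, $0\le\phi_x\le b$ everywhere and $\phi_x=0$ for $x\le0$. By (iv), which persists for $\theta>\theta_*$, and by concavity,
\[
\phi\ge\phi_0-b\min\{r^+,X\}\ge\phi_0-\eta\,\omega(r^+).
\]
Together with \eqref{eq:Hphi}, this shows that $\phi-\lambda H\phi\ge h$, with equality on the target $\{x=X(\theta)\}$.

\medskip\noindent\underline{Conclusion.}
Integrating \eqref{eq:ver} against $e^{-t/\lambda}$ and using Proposition \ref{prop:ident}, we get $\Phi_h\le\phi$ wherever $\theta>0$. Let $\gamma_\theta$ be the Gaussian with mean $X(\theta)e_1$ and covariance $2\theta\,\mathrm{Id}$. If $\dot\theta=1-\theta c^2/d$, then $\dot X=c$, and $t\mapsto\gamma_{\theta_t}$ is admissible with control
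\[
u(z)=c\,e_1-\frac{c^2}{2d}(z-\bar z).
\]
This curve stays on the target and gives equality in \eqref{eq:ver}. Hence $\Phi_h(\gamma_\theta)=\phi_0(\theta)$.

Given $\delta\le\varrho(\theta_*)$, choose $\theta$ with $\varrho(\theta)=\delta$, and let $\nu$ be the translate of $\gamma_\theta$ by $-\delta e_1$. Then $W_2(\gamma_\theta,\nu)=\delta$, and $X-\delta\ge Y$ by (iii). Therefore
\[
\Phi_h(\gamma_\theta)-\Phi_h(\nu)\ge\phi_0(\theta)-\phi(X-\delta,\theta)=\delta\,c(\theta).
\]
By \eqref{eq:param} we have $\mathrm d\theta/\theta=\mathrm d\varrho/\varrho-\mathrm d\sigma/\sigma$, so
\[
c(\theta)\ge\int_\delta^{\varrho(\theta_*)}\sqrt{2\omega(s)/\lambda}\,\frac{\mathrm ds}s-\bar\sigma .
\]
This proves \eqref{eq:goal}.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:ident}]
Let $\Tan_\mu$ be the closure in $L^2(\mu)$ of the gradients of test functions. For $\mu\in\cD(\cI)$, write $\zeta=\partial^\circ\cE(\mu)$, so that $\|\zeta\|=|\partial\cE|(\mu)$ by \cite[Lemma 10.1.5]{AGS}. Let $\id+s\xi_s$ be the optimal map from $\mu$ to $\sfS_s\mu$. Then $\xi_s\in\Tan_\mu$ by \cite[Proposition 8.5.2]{AGS}, and $\|\xi_s\|\le e^{Ks}\|\zeta\|$ by \eqref{eq:contr}. The subdifferential inequality, the energy identity and the lower semicontinuity of the slope \cite[Corollary 2.4.10]{AGS} give
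\[
s\langle\zeta,\xi_s\rangle\le\cE(\sfS_s\mu)-\cE(\mu)+O(s^2)\le-s\|\zeta\|^2+o(s).
\]
Therefore
\begin{equation}\label{eq:A1}
\xi_s\to-\partial^\circ\cE(\mu)\quad\text{in }L^2(\mu),\qquad\text{and}\qquad\partial^\circ\cE(\mu)\in\Tan_\mu .
\end{equation}

Let $\mu_\cdot$ be locally $AC^2$ on $(0,\infty)$, with $\mu_t\in\cD(\cI)$ for a.e.\ $t$, and let $v_t\in\Tan_{\mu_t}$ be its velocity. By \cite[Proposition 8.4.6]{AGS}, $W_2(\mu_{t+s},(\id+sv_t)_\#\mu_t)=o(s)$ for a.e.\ $t$. We claim that for a.e.\ $t$
\begin{equation}\label{eq:A2}
\lim_{s\downarrow0}\frac{W_2(\mu_{t+s},\sfS_s\mu_t)}s=\|v_t+\partial^\circ\cE(\mu_t)\|_{L^2(\mu_t)} .
\end{equation}
The upper bound follows from \eqref{eq:A1} and the coupling $(\id+sv_t,\id+s\xi_s)_\#\mu_t$. For the lower bound, let $\psi\in C_c^\infty(\R^d)$. Taylor's formula along an optimal plan gives
\[
\Big|\int\psi\dd\mu_{t+s}-\int\psi\dd(\sfS_s\mu_t)\Big|\le\big(\|\nabla\psi\|_{L^2(\mu_t)}+o(1)\big)\,W_2(\mu_{t+s},\sfS_s\mu_t).
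\]
The left side equals $s|\langle v_t+\partial^\circ\cE(\mu_t),\nabla\psi\rangle|+o(s)$. Since $v_t+\partial^\circ\cE(\mu_t)\in\Tan_{\mu_t}$, optimizing over $\psi$ proves \eqref{eq:A2}.

Suppose that $\mu_\cdot$ is $\alpha$-controlled. By Proposition \ref{prop:cEVI}(b),(c) and \eqref{eq:A2}, the field $u_t=v_t+\partial^\circ\cE(\mu_t)\in\Tan_{\mu_t}$ satisfies $\|u_t\|\le\alpha_t$ a.e. It has a jointly Borel version, because \eqref{eq:A1} exhibits the vector measures $\partial^\circ\cE(\mu_t)\mu_t$ as weak limits of measures depending measurably on $t$. Thus $(\mu_\cdot,u_\cdot)$ is admissible, and its payoff is at least $\cA(\mu_\cdot,\alpha)$.

Conversely, let $(\mu_\cdot,u_\cdot)$ be admissible. Comparing the two continuity equations satisfied by $\mu_\cdot$, we see that $v_t+\partial^\circ\cE(\mu_t)$ is the orthogonal projection of $u_t$ onto $\Tan_{\mu_t}$ for a.e.\ $t$. Fix $s\ge0$. The function $D(t)=W_2(\mu_t,\sfS_{t-s}\mu_s)$ is continuous, vanishes at $s$, and is locally absolutely continuous on $(s,\infty)$. By \eqref{eq:contr} and \eqref{eq:A2}, $D'\le KD+\|u_t\|_{L^2(\mu_t)}$ a.e. Gr\"onwall's lemma gives \eqref{eq:controlled} with $\alpha_t=\|u_t\|_{L^2(\mu_t)}$. Hence the two suprema coincide.
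\end{proof}

\begin{thebibliography}{CGKPR}

\bibitem[AGS]{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[CC]{CC} P. Cannarsa and P. Cardaliaguet, H\"older estimates in space-time for viscosity solutions of Hamilton--Jacobi equations, \emph{Comm. Pure Appl. Math.} 63 (2010); arXiv:0903.5197.

\bibitem[CKTT]{CKTT} G. Conforti, R. C. Kraaij, L. Tamanini and D. Tonon, Hamilton--Jacobi equations for Wasserstein controlled gradient flows: existence of viscosity solutions, arXiv:2401.02240.

\bibitem[CKT1]{CKT1} G. Conforti, R. C. Kraaij and D. Tonon, Hamilton--Jacobi equations for controlled gradient flows: the comparison principle, arXiv:2111.13258.

\bibitem[CKT2]{CKT2} G. Conforti, R. C. Kraaij and D. Tonon, Hamilton--Jacobi equations for controlled gradient flows: cylindrical test functions, arXiv:2302.06571.

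\bibitem[CGKPR]{CGKPR} A. Cosso, F. Gozzi, I. Kharroubi, H. Pham and M. Rosestolato, Master Bellman equation in the Wasserstein space: uniqueness of viscosity solutions, \emph{Trans. Amer. Math. Soc.} 377 (2024).

\bibitem[DS]{DS} S. Daneri and G. Savar\'e, Eulerian calculus for the displacement convexity in the Wasserstein distance, \emph{SIAM J. Math. Anal.} 40 (2008).

\bibitem[DJS]{DJS} S. Daudin, J. Jackson and B. Seeger, Well-posedness of Hamilton--Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise, arXiv:2312.02324.

\bibitem[Ek]{Ek} I. Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974).

\bibitem[FK]{FK} J. Feng and M. Katsoulakis, A comparison principle for Hamilton--Jacobi equations related to controlled gradient flows in infinite dimensions, \emph{Arch. Ration. Mech. Anal.} 192 (2009).

\bibitem[KKS]{KKS} K. Khanin, D. Khmelev and A. Sobolevski\u{\i}, A blow-up phenomenon in the Hamilton--Jacobi equation in an unbounded domain, arXiv:math/0312395.

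\bibitem[MTV]{MTV} L. Monsaingeon, L. Tamanini and D. Vorotnikov, The dynamical Schr\"odinger problem in abstract metric spaces, \emph{Adv. Math.} 426 (2023).

\bibitem[MS]{MS} M. Muratori and G. Savar\'e, Gradient flows and Evolution Variational Inequalities in metric spaces. I: structural properties, \emph{J. Funct. Anal.} 278 (2020); arXiv:1810.03939.

\bibitem[Ta]{Ta} D. Tataru, Viscosity solutions of Hamilton--Jacobi equations with unbounded nonlinear terms, \emph{J. Math. Anal. Appl.} 163 (1992).

\end{thebibliography}

\end{document}
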